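\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\newcommand{\fr}{\mathfrak}
\newcommand{\bb}{\mathbb}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\CQB}{\mathrm{CQB}}
\newcommand{\dCQB}{{}^{d}\mathrm{CQB}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\begin{document}

\title{Positive holomorphic sectional curvature on flag manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We write the curvature tensor of an invariant K\"ahler metric on a generalized flag manifold $G/K$ in closed form. By turning this expression into a sum of squares we prove that every such metric has positive holomorphic sectional curvature. A second sum of squares shows that the K\"ahler--Einstein metric satisfies $\dCQB>0$ and $\CQB\geq 0$, with $\CQB>0$ unless $G/K$ is a $\bb{P}^1$-bundle. This confirms a conjecture of Ni and Zheng in its strong form.
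\end{abstract}

\maketitle

\section*{Introduction}

A K\"ahler manifold $(M,g)$ is said to have positive holomorphic sectional curvature if
\[
H(v)=\frac{R(v,\bar v,v,\bar v)}{g(v,\bar v)^2}>0
\]
for every nonzero vector $v$ of type $(1,0)$. A compact manifold with this property is projective and rationally connected \cite{Ya}. Much less is known about which manifolds, and which K\"ahler classes, carry such metrics. For a homogeneous metric the condition has to be checked at one point only. Even then it asks for the positivity of a quartic form in many variables.

Let $G$ be a compact, connected, semisimple Lie group. A generalized flag manifold, or K\"ahler C-space, is a quotient $G/K$ by the centralizer of a torus, with an invariant complex structure. Every compact simply connected homogeneous K\"ahler manifold is of this form \cite[Ch.~8]{Be}. By Mok's theorem \cite{Mok}, the bisectional curvature of $G/K$ takes negative values unless $G/K$ is biholomorphic to a Hermitian symmetric space. It has nevertheless been expected that all K\"ahler C-spaces have $H>0$ (cf. \cite{YZ}, \cite{NWZ}).

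This question has been studied mostly one family at a time. Itoh \cite{It} computed the curvature of C-spaces with $b_2=1$ and obtained $H>0$ for many of them. Yang and Zheng \cite{YZ} treated the K\"ahler--Einstein metric of $SU(3)/T$. Lohove \cite{Lo} treated K\"ahler--Einstein metrics on flag manifolds of the classical groups, and some further cases. We know of no earlier result that covers all flag manifolds, or all invariant K\"ahler metrics.

An invariant K\"ahler metric is given by positive numbers $x_\al=(\xi,\al)$, one for each positive root $\al$ of $G$ that is not a root of $K$ (see Section \ref{sec1}). Our first result is the following.

\medskip
{\sc Theorem A.} {\it Every invariant K\"ahler metric on a generalized flag manifold has positive holomorphic sectional curvature. More precisely, the metric defined by $\xi$ satisfies
\[
H\ \geq\ \frac{\min_\al x_\al}{(\xi,\xi)} .
\]}

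Averaging over $G$ produces an invariant metric in any K\"ahler class. Hence every K\"ahler class of a flag manifold contains a metric with $H>0$.

The second result concerns the cross quadratic bisectional curvature and its dual, introduced by Ni \cite{Ni}. For a unitary frame $e_1,\dots,e_n$ and arbitrary $(1,0)$-vectors $v_1,\dots,v_n$ they are
\begin{align*}
\CQB&=\sum_i\Ric(v_i,\bar v_i)-\sum_{i,j}R(e_i,\bar e_j,v_i,\bar v_j),\\
\dCQB&=\sum_i\Ric(v_i,\bar v_i)+\sum_{i,j}R(e_i,\bar e_j,v_i,\bar v_j).
\end{align*}
Positivity means positivity whenever some $v_i\neq0$. Taking $v_1=e_1$ and all other $v_i$ zero, one sees that $\CQB>0$ implies positivity of the orthogonal Ricci curvature $\Ric^\perp(v)=\Ric(v,\bar v)-H(v)$ on unit vectors.

Ni and Zheng \cite{NZ} conjectured that every K\"ahler C-space has $\CQB\geq0$ and $\dCQB>0$. The strong form of their conjecture says that $\CQB>0$ unless the space is a $\bb{P}^1$-bundle. The known cases include the classical C-spaces with $b_2=1$ and C-spaces of type $A$ (see \cite{Ni}, \cite{NZ}, which build on \cite{CV}, \cite{It}, \cite{CT}).

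\medskip
{\sc Theorem B.} {\it The invariant K\"ahler--Einstein metric of a generalized flag manifold $M$ satisfies $\dCQB>0$ and $\CQB\geq0$. Moreover, the following are equivalent:
\begin{itemize}
\item[(i)] this metric satisfies $\CQB>0$;
\item[(ii)] $M$ admits a K\"ahler metric with $\Ric^\perp>0$;
\item[(iii)] $M$ is not the total space of a holomorphic $\bb{P}^1$-bundle;
\item[(iv)] in the painted Dynkin diagram of $M$, every black vertex has a white neighbour.
\end{itemize}}
\medskip

In particular, every C-space with $b_2=1$ other than $\bb{P}^1$ has $\CQB>0$, including those of the exceptional groups. We do not address the converse problem raised in \cite{NZ}, of characterizing C-spaces by these curvature conditions.

We use the standard description of invariant metrics by root data, as do Arvanitoyeorgos, Chrysikos and Sakane \cite{ACS} for the Einstein equation on $G_2/T$. There the Ricci tensor is written as a rational function of the $x_\al$, with coefficients attached to triples of roots with zero sum, and the geometric problem becomes an algebraic one. Our formula for the full curvature tensor has a similar form, where quadruples take the place of triples. The K\"ahler condition $x_{\al+\be}=x_\al+x_\be$ makes the resulting rational functions factor. Explicit sums of squares then give the inequalities, and no classification is needed.

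Section \ref{sec1} describes invariant K\"ahler metrics and computes their curvature. Section \ref{sec2} studies the curvature operator of the K\"ahler--Einstein metric. The two theorems are proved in Sections \ref{sec3} and \ref{sec4}.

\section{Generalized flag manifolds}\label{sec1}

In this section we fix the Lie theoretic notation and express the curvature tensor in terms of it. The facts recalled without proof can be found in \cite[Ch.~8]{Be} and \cite{AP}.

\subsection{A Lie theoretic description of $G/K$}
Let $B$ be the Killing form of the complexification $\fr{g}_{\bb C}$ of the Lie algebra $\fr{g}$ of $G$. Write $\bar X$ for conjugation with respect to $\fr{g}$, and put $X^*=-\bar X$. Then
\[
\la X,Y\ra=B(X,Y^*)
\]
is a Hermitian inner product on $\fr{g}_{\bb C}$, whose norm we denote by $|\cdot|$. The invariance of $B$ gives
\begin{equation}\label{inv}
\la [X,Y],Z\ra=\la Y,[X^*,Z]\ra,\qquad \la [X,Y^*],Z\ra=\la [Z^*,X],Y\ra .
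\end{equation}

Fix a maximal torus $T\subset K$, with Lie algebra $\fr t$ and root system $\Delta$. For $\lambda$ in the real span of $\Delta$, define $h_\lambda\in i\fr t$ by $B(h_\lambda,\cdot)=\lambda$, and set $(\lambda,\mu)=B(h_\lambda,h_\mu)$. Choose root vectors with
\[
|E_\al|=1,\qquad E_\al^*=E_{-\al},\qquad [E_\al,E_{-\al}]=h_\al .
\]

The complex manifold $M=G/K$ is determined by a system $\Pi$ of simple roots and a subset $\Pi_K\subset\Pi$. In the painted Dynkin diagram the vertices of $\Pi_K$ are white and the others are black. The roots of $K$ form the set $\Delta_K$ of roots in the span of $\Pi_K$. Put
\[
\Delta_M^+=\Delta^+\setminus\Delta_K,\qquad \fr n=\sum_{\al\in\Delta_M^+}\bb{C}E_\al .
\]
If $\fr g=\fr k\oplus\fr m$ is the $B$-orthogonal decomposition, then $\fr m_{\bb C}=\fr n\oplus\bar{\fr n}$. The summand $\fr n$ is the holomorphic tangent space at the origin. We have $[\fr k_{\bb C},\fr n]\subset\fr n$ and $[\fr n,\fr n]\subset\fr n$.

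\subsection{Invariant K\"ahler metrics}
The invariant K\"ahler metrics on $M$ correspond to the vectors $\xi$ in the real span of $\Delta$ such that $(\xi,\al)=0$ on $\Pi_K$ and $(\xi,\al)>0$ on $\Pi\setminus\Pi_K$. The metric $g$ defined by $\xi$ is
\begin{equation}\label{metric}
g(u,\bar v)=\la Du,v\ra\qquad(u,v\in\fr n),\qquad\text{where } D=\ad h_\xi .
\end{equation}
Thus $g(E_\al,\bar E_\al)=x_\al=(\xi,\al)$. We abbreviate $g(u,\bar v)$ to $\la u,v\ra_g$, and write $\|\cdot\|$ for the corresponding norm.

The operator $D$ is a self-adjoint derivation of $\fr g_{\bb C}$. Its eigenspaces $\fr g_a$, $a\in\bb R$, are therefore mutually orthogonal, and
\[
[\fr g_a,\fr g_b]\subset\fr g_{a+b},\qquad \fr g_a^*=\fr g_{-a},\qquad \fr g_0=\fr k_{\bb C},\qquad \fr n=\sum_{a>0}\fr g_a .
\]

\subsection{The curvature tensor of an invariant K\"ahler metric}
The Levi-Civita connection is described by the unique linear map $\Lambda:\fr m\to\mathrm{End}(\fr m)$ such that every $\Lambda(X)$ is skew for $g$ and $\Lambda(X)Y-\Lambda(Y)X=[X,Y]_{\fr m}$. Its curvature is
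\begin{equation}\label{nomizu}
R(X,Y)=[\Lambda(X),\Lambda(Y)]-\Lambda([X,Y]_{\fr m})-\ad\,[X,Y]_{\fr k}
\end{equation}
(see \cite[Ch.~X]{KN}). We extend these maps complex linearly and put $R(u,\bar w,v,\bar z)=g(R(u,\bar w)v,\bar z)$.

\begin{lemma}\label{conn}
For $u,v\in\fr n$ we have $\Lambda(u)v=D^{-1}[u,Dv]$ and $\Lambda(\bar u)v=[\bar u,v]_{\fr n}$.
\end{lemma}

\begin{proof}
Define $\Lambda$ by these formulas and by $\Lambda(X)\bar v=\overline{\Lambda(\bar X)v}$. It preserves $\fr n$ and $\bar{\fr n}$. By (\ref{inv}),
\[
g(\Lambda(u)v,\bar w)+g(v,\Lambda(u)\bar w)=\la[u,Dv],w\ra-\la Dv,[u^*,w]\ra=0 .
\]
Together with its conjugate, this shows that each $\Lambda(X)$ is skew. Since $D$ is a derivation, $\Lambda(u)v-\Lambda(v)u=[u,v]$. Finally,
\[
\Lambda(\bar u)v-\Lambda(v)\bar u=[\bar u,v]_{\fr n}-[v,\bar u]_{\bar{\fr n}}=[\bar u,v]_{\fr m}.
\]
The lemma follows from the uniqueness of $\Lambda$.
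\end{proof}

Formulas for the components of $R$ in a root basis appear in \cite{It} and \cite{CT}. What we need is the following factored form, in which $a\wedge c$ stands for $\min(a,c)$.

\begin{prop}\label{curv}
Let $u\in\fr g_a$, $v\in\fr g_b$, $w\in\fr g_c$, $z\in\fr g_d$ with $a,b,c,d>0$, and put $s=(a+b+c+d)/2$. Then
\begin{equation}\label{main}
\begin{split}
R(u,\bar w,v,\bar z)={}&\frac{(a\wedge c)(b\wedge d)}{s}\,\la[u,w^*],[z,v^*]\ra\\
&+\frac{(b\wedge c)(a\wedge d)}{s}\,\la[v,w^*],[z,u^*]\ra .
\end{split}
\end{equation}
\end{prop}

\begin{proof}
By (\ref{nomizu}) and Lemma \ref{conn}, $R(u,\bar w)v\in\fr g_{a+b-c}$. So both sides vanish unless $a+b=c+d=s$, which we now assume. Set
\begin{align*}
P&=\la[[u,w^*],v],z\ra=\la[u,w^*],[z,v^*]\ra,\\
P'&=\la[[v,w^*],u],z\ra=\la[v,w^*],[z,u^*]\ra,
\end{align*}
where we used (\ref{inv}). We evaluate the terms of (\ref{nomizu}), recalling that $\bar w=-w^*$.

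The vector $\Lambda(\bar w)v$ equals $[v,w^*]\in\fr g_{b-c}$ if $b>c$, and is zero otherwise. With $t_+=\max(t,0)$ we get
\[
g(\Lambda(u)\Lambda(\bar w)v,\bar z)=(b-c)_+\la[u,[v,w^*]],z\ra=-(b-c)_+P' .
\]
Next, $\Lambda(u)v=(b/s)[u,v]$. The Jacobi identity gives $\la[w^*,[u,v]],z\ra=P'-P$, and so
\[
-g(\Lambda(\bar w)\Lambda(u)v,\bar z)=\frac{bd}{s}(P'-P).
\]
For the last two terms put $\varphi=[u,w^*]=-[u,\bar w]\in\fr g_{a-c}$. Applied to $v$, they give $(b/d)[\varphi,v]$ if $a>c$, and $[\varphi,v]$ if $a\leq c$. Since $a-c=d-b$, their contribution is $(b\wedge d)P$ in both cases. Adding up,
\[
R(u,\bar w,v,\bar z)=\Big(b\wedge d-\frac{bd}{s}\Big)P+\Big(\frac{bd}{s}-(b-c)_+\Big)P' .
\]

The first coefficient equals $(b\wedge d)(s-\max(b,d))/s=(b\wedge d)(a\wedge c)/s$. For the second, suppose first that $b\leq c$. Then $d\leq a$, and the coefficient is $bd/s$. If $b>c$, then $a<d$, and the coefficient is $(b(s-c)-(b-c)s)/s=ca/s$. In both cases it equals $(b\wedge c)(a\wedge d)/s$.
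\end{proof}

\section{The K\"ahler--Einstein metric}\label{sec2}

We now identify the K\"ahler--Einstein metric, with its normalization, and compare its curvature operator with the identity.

\subsection{The Ricci tensor}
Put $2\delta_M=\sum_{\ga\in\Delta_M^+}\ga$. This vector satisfies the conditions imposed on $\xi$ above.

For any invariant K\"ahler metric, $\Ric(u,\bar w)$ is the trace of $R(u,\bar w)$ on $\fr n$. The commutator in (\ref{nomizu}) is traceless on $\fr n$. So is $\Lambda(X)$ for $X\in\fr m_{\bb C}$, because $\Lambda(E_{\pm\ga})$ maps $\fr g_a$ to $\fr g_{a\pm x_\ga}$. Hence
\[
\Ric(u,\bar w)=\tr\big(\ad\,[u,w^*]_{\fr k}\big|_{\fr n}\big).
\]
This vanishes for distinct root vectors, and equals $(2\delta_M,\al)$ for $u=w=E_\al$. We recover the classical fact that the metric with $\xi=2\delta_M$ satisfies $\Ric=g$. For the rest of this section $g$ is this metric.

\subsection{An identity for the structure constants}
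Let $\{Z_i\}$ be an orthonormal basis of $i\fr k$, so that $Z_i^*=Z_i$. The vectors $Z_i$ and $E_{\pm\ga}$, $\ga\in\Delta_M^+$, form a unitary basis of $\fr g_{\bb C}$. Define endomorphisms of $\fr n$ by
\[
A_iv=[Z_i,v],\qquad L_\ga v=[E_{-\ga},v]_{\fr n}\qquad(\ga\in\Delta_M^+).
\]
Each $A_i$ preserves the spaces $\fr g_a$ and is self-adjoint for both inner products. The operator $L_\ga$ maps $\fr g_a$ to $\fr g_{a-x_\ga}$. Below, $\ga$ and $\eta$ run through $\Delta_M^+$.

The next lemma is a weighted version of Kostant's formula \cite{Ko} for the Laplacian of $\fr n$ in degree one.

\begin{lemma}\label{kostant}
For all $u,v\in\fr n$,
\[
\sum_i\la A_iu,A_iv\ra_g+2\sum_\ga\la L_\ga u,L_\ga v\ra_g=\la Du,v\ra_g .
\]
\end{lemma}

\begin{proof}
All terms vanish if $u$ and $v$ lie in different spaces $\fr g_a$. By polarization we may assume $u=v\in\fr g_a$. Since $D=\sum_\ga[\ad E_\ga,\ad E_{-\ga}]$,
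\begin{equation}\label{k1}
\la Dv,v\ra=\sum_\ga|[E_{-\ga},v]|^2-\sum_\ga|[E_\ga,v]|^2 .
\end{equation}

Expand $[E_{-\ga},v]$ in the unitary basis above. The components along the $E_\eta$ make up $L_\ga v$. Let $Y$ be one of the remaining basis vectors $Z_i$, $E_{-\eta}$. The invariance of $B$ gives $|\la[E_{-\ga},v],Y\ra|=|\la[Y^*,v],E_\ga\ra|$, and $[Y^*,v]\in\fr n$. Summing over $\ga$ and $Y$ we obtain
\[
\sum_\ga|[E_{-\ga},v]|^2=\sum_\ga|L_\ga v|^2+\sum_i|A_iv|^2+\sum_\eta|[E_\eta,v]|^2 .
\]
Thus (\ref{k1}) becomes
\begin{equation}\label{k2}
\la Dv,v\ra=\sum_i|A_iv|^2+\sum_\ga|L_\ga v|^2 .
\end{equation}

The number $|\la L_\ga v,E_\eta\ra|^2=|\la v,[E_\ga,E_\eta]\ra|^2$ is symmetric in $\ga$ and $\eta$, and it vanishes unless $x_\ga+x_\eta=a$. Therefore
\[
2\sum_\ga\|L_\ga v\|^2=\sum_{\ga,\eta}(x_\ga+x_\eta)\,|\la v,[E_\ga,E_\eta]\ra|^2=a\sum_\ga|L_\ga v|^2 .
\]
Multiplying (\ref{k2}) by $a$ now gives the assertion.
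\end{proof}

\subsection{The curvature operator}
We extend $\la\ ,\ \ra_g$ to $\fr n\otimes\fr n$, and define a Hermitian form on this space by
\[
\mathcal R(u\otimes v,w\otimes z)=R(u,\bar w,v,\bar z).
\]
It vanishes when either argument is skew-symmetric. For $s>0$, let $V_s$ be the sum of the spaces $\fr g_a\otimes\fr g_b$ with $a,b>0$ and $a+b=s$. The $V_s$ are mutually orthogonal for both $\la\ ,\ \ra_g$ and $\mathcal R$. Each of them is invariant under the exchange of the two factors.

\begin{prop}\label{sos}
If $\tau\in V_s$ is symmetric, then
\begin{equation}\label{squares}
\begin{split}
s\big(\|\tau\|^2\pm\mathcal R(\tau,\tau)\big)={}&\sum_i\|(A_i\otimes1\pm1\otimes A_i)\tau\|^2\\
&+2\sum_\ga\|(L_\ga\otimes1\pm1\otimes L_\ga)\tau\|^2 .
\end{split}
\end{equation}
\end{prop}

\begin{proof}
Let $u,v,w,z$ be as in Proposition \ref{curv}. Expanding in the unitary basis and using (\ref{inv}), we find
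\begin{align*}
\la[u,w^*],[z,v^*]\ra={}&\sum_i\la A_iu,w\ra\la v,A_iz\ra+\sum_\ga\la L_\ga u,w\ra\la v,L_\ga z\ra\\
&+\sum_\ga\la u,L_\ga w\ra\la L_\ga v,z\ra .
\end{align*}
A nonzero term requires $a=c$ and $b=d$ in the first sum. It requires $c<a$ and $b<d$ in the second, and $a<c$ and $d<b$ in the third. So in each term the two inner products are taken in $\fr g_{a\wedge c}$ and $\fr g_{b\wedge d}$. Consequently, multiplication by $(a\wedge c)(b\wedge d)$ replaces $\la\ ,\ \ra$ by $\la\ ,\ \ra_g$ throughout the right side.

The first term of (\ref{main}) is therefore $\Theta(u\otimes v,w\otimes z)/s$, where
\begin{align*}
\Theta(\sigma,\sigma')={}&\sum_i\la(A_i\otimes1)\sigma,(1\otimes A_i)\sigma'\ra_g+\sum_\ga\la(L_\ga\otimes1)\sigma,(1\otimes L_\ga)\sigma'\ra_g\\
&+\sum_\ga\la(1\otimes L_\ga)\sigma,(L_\ga\otimes1)\sigma'\ra_g .
\end{align*}
The second term of (\ref{main}) is $\Theta(v\otimes u,w\otimes z)/s$. As $\tau$ is symmetric, $s\,\mathcal R(\tau,\tau)=2\Theta(\tau,\tau)$.

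Now expand the right side of (\ref{squares}). The operators $A_i\otimes1$ and $1\otimes A_i$ are self-adjoint and commute, so the mixed terms add up to $\pm2\Theta(\tau,\tau)$. By Lemma \ref{kostant}, applied in each factor, the remaining terms add up to
\[
\la(D\otimes1+1\otimes D)\tau,\tau\ra_g=s\|\tau\|^2 .\qedhere
\]
\end{proof}

\section{Proof of Theorem A}\label{sec3}

Let $g$ be an arbitrary invariant K\"ahler metric, defined by $\xi$. For $t\geq0$ define a map $\Phi_t:\fr n\times\fr n\to\fr g_{\bb C}$, linear in the first argument and conjugate linear in the second, by
\[
\Phi_t(u,w)=(a\wedge c)\,e^{-t(a+c)/2}\,[u,w^*]\qquad(u\in\fr g_a,\ w\in\fr g_c).
\]
Substitute $1/s=\int_0^\infty e^{-ts}dt$ in (\ref{main}). The integrand then splits:
\[
R(u,\bar w,v,\bar z)=\int_0^\infty\Big(\la\Phi_t(u,w),\Phi_t(z,v)\ra+\la\Phi_t(v,w),\Phi_t(z,u)\ra\Big)dt .
\]
Both sides are linear in $u,v$ and conjugate linear in $w,z$. Hence the equality holds for all $u,v,w,z\in\fr n$, and we obtain the following.

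\begin{theorem}\label{integral}
For every invariant K\"ahler metric on $G/K$ and every $v\in\fr n$,
\[
R(v,\bar v,v,\bar v)=2\int_0^\infty|\Phi_t(v,v)|^2\,dt .
\]
\end{theorem}

It remains to bound the integral from below. Let $v=\sum_av_a$ with $v_a\in\fr g_a$, and put $p_a=\|v_a\|^2$. Assume that $\|v\|^2=\sum_ap_a=1$. The element $h_\xi$ lies in $\fr g_0$, and (\ref{inv}) gives
\[
\la[v_a,v_a^*],h_\xi\ra=\la Dv_a,v_a\ra=p_a .
\]
It follows that $\la\Phi_t(v,v),h_\xi\ra=\sum_aa\,p_a\,e^{-ta}$. Since $|h_\xi|^2=(\xi,\xi)$, the Cauchy--Schwarz inequality yields
\[
H(v)\geq\frac{2}{(\xi,\xi)}\int_0^\infty\Big(\sum_aa\,p_a\,e^{-ta}\Big)^2dt=\frac{1}{(\xi,\xi)}\sum_{a,b}\frac{2ab}{a+b}\,p_a\,p_b .
\]
Every $a$ that occurs is one of the numbers $x_\al$, $\al\in\Delta_M^+$, so $2ab/(a+b)\geq\min_\al x_\al$. This proves the estimate at the origin. By homogeneity it holds on all of $M$. \qed

\begin{remark}
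For the metric with $\Ric=g$ we have $(\xi,\xi)=\sum_\al x_\al$, so the estimate reads $H\geq\min_\al x_\al/\sum_\al x_\al$. On $G_2/T$ the $x_\al$ are proportional to $(3,1,4,5,6,9)$ \cite{ACS}, and we get $H\geq1/28$.

The estimate is sharp for the K\"ahler--Einstein metric of $G/T$ whenever $G$ is simple and simply laced. Indeed, write $2\delta_M=\sum_jc_j\al_j$ in terms of the simple roots, and take $v=\sum_j\sqrt{c_j}\,E_{\al_j}$. All the $x_{\al_j}$ equal $\min_\al x_\al$, and $[v,v^*]=h_\xi$. Both inequalities above are then equalities.
\end{remark}

\section{Proof of Theorem B}\label{sec4}

The assertions do not depend on the scale, so we take $\xi=2\delta_M$ and $\Ric=g$. Given a unitary frame $e_i$ and vectors $v_i$, put $\tau=\sum_ie_i\otimes v_i$. Then
\[
\CQB=\|\tau\|^2-\mathcal R(\tau,\tau),\qquad \dCQB=\|\tau\|^2+\mathcal R(\tau,\tau).
\]
Decompose $\tau$ into its skew-symmetric part and the symmetric parts of its components in the spaces $V_s$. These pieces are mutually orthogonal for both $\la\ ,\ \ra_g$ and $\mathcal R$. On the skew-symmetric part both quantities equal the squared norm. It thus suffices to consider a symmetric tensor $\tau\in V_s$.

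Proposition \ref{sos} with the minus sign gives $\CQB\geq0$. For the plus sign, choose $Z_1=h_\xi/|h_\xi|$. Then $(A_1\otimes1+1\otimes A_1)\tau=s\tau/|h_\xi|$, and (\ref{squares}) gives
\[
\dCQB\geq\frac{s}{(\xi,\xi)}\,\|\tau\|^2 .
\]
This proves the first assertion. We turn to the equivalences, where (i)$\Rightarrow$(ii) was noted in the Introduction.

\smallskip
(ii)$\Rightarrow$(iii). This obstruction is known (cf. \cite{NWZ}), and we recall the argument. Let $C$ be a fibre of a holomorphic $\bb{P}^1$-bundle with total space $M$. Its normal bundle is trivial, so $c_1(M)\cdot C=2$. Take any K\"ahler metric on $M$, and let $v$ denote a unit $(1,0)$-vector tangent to $C$. By the Gauss equation, the Gaussian curvature of $C$ is at most $H(v)$. The Gauss--Bonnet theorem then gives
\[
\int_C\Ric^\perp(v)\,dA\leq2\pi\,c_1(M)\cdot C-2\pi\chi(C)=0 .
\]

(iii)$\Rightarrow$(iv). Suppose that a black vertex $\al$ has no white neighbour. The roots in the span of $\Pi_K\cup\{\al\}$ are then $\Delta_K\cup\{\pm\al\}$. If $K'\supset K$ is the corresponding subgroup, then $G/K\to G/K'$ is a holomorphic bundle with fibre $\bb{P}^1$.

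\smallskip
(iv)$\Rightarrow$(i). Suppose that (i) fails. Then $\|\tau\|^2=\mathcal R(\tau,\tau)$ for some nonzero symmetric $\tau\in V_s$. By (\ref{squares}),
\begin{equation}\label{null}
(\ad Z\otimes1)\tau=(1\otimes\ad Z)\tau,\qquad (L_\ga\otimes1)\tau=(1\otimes L_\ga)\tau
\end{equation}
for all $Z\in\fr k_{\bb C}$ and all $\ga\in\Delta_M^+$. Taking $Z\in\fr t$ shows that $\tau=\sum_\al c_\al E_\al\otimes E_\al$. Fix $\al$ with $c_\al\neq0$.

Now take $Z=E_\eta$ with $\eta\in\Delta_K$. The left side of the first equation in (\ref{null}) is a combination of tensors $E_\be\otimes E_{\be'}$ with $\be-\be'=\eta$. The right side is a combination of such tensors with $\be-\be'=-\eta$. So both sides vanish. The same reasoning applies to the second equation, and we conclude that
\begin{equation}\label{killed}
[E_\eta,E_\al]=0\quad(\eta\in\Delta_K),\qquad L_\ga E_\al=0\quad(\ga\in\Delta_M^+).
\end{equation}

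We claim that $\al$ is simple. Otherwise $\al=\be+\be'$ with $\be,\be'\in\Delta^+$, and both $[E_{-\be},E_\al]$ and $[E_{-\be'},E_\al]$ are nonzero. If $\be$ or $\be'$ lies in $\Delta_K$, this contradicts the first condition in (\ref{killed}). If both lie in $\Delta_M^+$, it contradicts the second.

Hence $\al$ is a black vertex. By (\ref{killed}), $\al+\eta$ is not a root for any $\eta\in\Pi_K$. This means that $\al$ has no white neighbour, so (iv) fails. \qed

\begin{thebibliography}{NWZ}

\bibitem[AP]{AP} D. V. Alekseevsky and A. M. Perelomov, {\it Invariant K\"ahler--Einstein metrics on compact homogeneous spaces}, Funct. Anal. Appl. 20 (1986), 171--182.

\bibitem[ACS]{ACS} A. Arvanitoyeorgos, I. Chrysikos and Y. Sakane, {\it Homogeneous Einstein metrics on $G_2/T$}, arXiv:1010.3661.

\bibitem[Be]{Be} A. L. Besse, {\it Einstein Manifolds}, Springer, Berlin, 1987.

\bibitem[CV]{CV} E. Calabi and E. Vesentini, {\it On compact, locally symmetric K\"ahler manifolds}, Ann. of Math. 71 (1960), 472--507.

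\bibitem[CT]{CT} A. Chau and L.-F. Tam, {\it K\"ahler C-spaces and quadratic bisectional curvature}, J. Differential Geom. 94 (2013), 409--468.

\bibitem[It]{It} M. Itoh, {\it On curvature properties of K\"ahler C-spaces}, J. Math. Soc. Japan 30 (1978), 39--71.

\bibitem[KN]{KN} S. Kobayashi and K. Nomizu, {\it Foundations of Differential Geometry}, Vol. II, Interscience, New York, 1969.

\bibitem[Ko]{Ko} B. Kostant, {\it Lie algebra cohomology and the generalized Borel--Weil theorem}, Ann. of Math. 74 (1961), 329--387.

\bibitem[Lo]{Lo} S. Lohove, {\it Holomorphic curvature of K\"ahler Einstein metrics on generalised flag manifolds}, Ph.D. thesis, 2019.

\bibitem[Mok]{Mok} N. Mok, {\it The uniformization theorem for compact K\"ahler manifolds of nonnegative holomorphic bisectional curvature}, J. Differential Geom. 27 (1988), 179--214.

\bibitem[Ni]{Ni} L. Ni, {\it The fundamental group, rational connectedness and the positivity of K\"ahler manifolds}, J. Reine Angew. Math. 774 (2021), 267--299.

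\bibitem[NWZ]{NWZ} L. Ni, Q. Wang and F. Zheng, {\it Manifolds with positive orthogonal Ricci curvature}, Amer. J. Math. 143 (2021), 833--857.

\bibitem[NZ]{NZ} L. Ni and F. Zheng, {\it K\"ahler manifolds and cross quadratic bisectional curvature}, arXiv preprint, 2019.

\bibitem[YZ]{YZ} B. Yang and F. Zheng, {\it Hirzebruch manifolds and positive holomorphic sectional curvature}, Ann. Inst. Fourier 69 (2019), 2589--2634.

\bibitem[Ya]{Ya} X. Yang, {\it RC-positivity, rational connectedness and Yau's conjecture}, Camb. J. Math. 6 (2018), 183--212.

\end{thebibliography}

\end{document}
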